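\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Additive noise prevents the loss of derivatives]{Quasilinear stochastic wave and
Euler--Bernoulli equations with H\"older continuous tension: additive noise prevents the loss of
derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{regularization by noise; Kirchhoff equation; loss of derivatives; pathwise uniqueness;
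parametric resonance; It\^o--Tanaka trick}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a positive self-adjoint operator with compact resolvent on a Hilbert space. We
study the quasilinear equation of Kirchhoff type
\[
\partial_t^2y+\rho\Lambda^\alpha\partial_ty+m(|\Lambda^{1/2}y|^2)\Lambda y=G\dot W,
\qquad \rho\ge0,\quad\alpha\in[0,1],
\]
where the tension $m>0$ is only locally $\theta$-H\"older continuous. Without noise and damping,
this problem is ill-posed in Sobolev spaces for every $\theta<1$. For $\theta>1/2$ we prove that
an arbitrarily small additive noise, even of rank two, restores local strong existence, pathwise
uniqueness and continuous dependence, with no loss of derivatives. This covers wave and
Euler--Bernoulli equations in every dimension. Solutions are global if $\rho>0$, $\alpha\ge1/2$ and
$\inf m>0$. The exponent $1/2$ is sharp: for every $\theta<1/2$ there is a $\theta$-H\"older
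tension for which the undamped stochastic membrane equation has no Sobolev solution, whatever the
initial datum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns regularization by additive noise for hyperbolic equations whose irregular
nonlinearity lies in the principal part. The model is
\begin{equation}\label{concrete}
\begin{cases}
\partial_t^2y+\rho\Lambda^\alpha\partial_ty
 +m\big(\|\Lambda^{1/2}y\|_{L^2}^2\big)\Lambda y=G\dot W,\\
y(0)=y_0,\qquad \partial_ty(0)=y_1,
\end{cases}
\end{equation}
on $[0,1]^d$. Here $\Lambda=-\Delta$ (Kirchhoff's string or membrane) or $\Lambda=\Delta^2$ (a
hinged beam or plate), $\Delta$ is the Dirichlet Laplacian, $\rho\ge0$, $\alpha\in[0,1]$, and
$\dot W$ is a space-time white noise. The function $m$ is positive and locally $\theta$-H\"older
continuous.

For a semilinear equation, what is typically lost when the drift is not Lipschitz is uniqueness.
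For \eqref{concrete} the damage is greater. The propagation speed is only H\"older continuous in
time, so parametric resonance can amplify the frequency $\lambda$ by a factor
$\exp(ct\lambda^{1-\theta})$. There are then no a priori estimates in Sobolev spaces above the
energy level, and existence itself fails. We show that a random force repairs this kind of
ill-posedness, and we find the threshold at which it stops doing so.

\subsection{Main results}
The abstract statements are Theorems \ref{thm:main} and \ref{thm:sharp}. For \eqref{concrete}
they give the following picture.

\smallskip
\noindent{\bf Above the exponent $1/2$} (Theorem \ref{thm:main}). Let $\theta>1/2$, and let $d$,
$\rho$ and $\alpha$ be arbitrary. Suppose that $G$ has rank at least two and that $\Lambda^{3/2}G$
is Hilbert--Schmidt. Then every $(y_0,y_1)\in D(\Lambda^2)\times D(\Lambda^{3/2})$ with
$G^*\Lambda y_0\ne0$ gives rise to a pathwise unique maximal strong solution. It depends
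continuously on the datum, and it keeps any further Sobolev regularity shared by the datum and the
noise. It is global if $\rho>0$, $\alpha\ge1/2$ and $\inf m>0$. For $G=\eps\Lambda^{-\delta}$, with
$\eps>0$ and $\delta$ large, the condition $G^*\Lambda y_0\neq0$ just means $y_0\ne0$.

\smallskip
\noindent{\bf Below the exponent $1/2$} (Theorem \ref{thm:sharp}). Let $\Lambda=-\Delta$, $d\ge2$,
$\rho=0$ and $G=\eps\Lambda^{-\delta}$. For every $\theta<1/2$ there is an explicit
$\theta$-H\"older function $m$ such that no initial datum admits a solution in
$D(\Lambda^{3/4})\times D(\Lambda^{1/4})$. This holds on every probability space and on
arbitrarily short random time intervals.

\smallskip
\noindent{\bf Without noise} (Proposition \ref{prop:det}). Let $G=0$ and $\theta<1$, and suppose
that $\rho=0$ or $2\alpha<1-\theta$. Then there are a $\theta$-H\"older function $m$ and a smooth
datum with no solution in $D(\Lambda)\times D(\Lambda^{1/2})$. So the first result is an effect of
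the noise.

\smallskip
The endpoint $\theta=1/2$ is left open. We make no claim of global existence when $\rho=0$ or
$\alpha<1/2$.

\subsection{State of the art}
Regularization by additive noise originates with Zvonkin \cite{Zv} and Veretennikov \cite{Ve}. For
semilinear parabolic equations in Hilbert spaces with H\"older drift we refer to \cite{DF,ABGS},
and to \cite{LYL} for a sharp threshold with singular drift. Semilinear wave equations are treated
in \cite{MP} for $\theta>2/3$, and in \cite{SK} with distributional drifts.

Our starting point is the work of Addona and Bignamini \cite{AB}. They consider damped wave and
Euler--Bernoulli equations with drift $\Lambda^\beta C(t,X)$ and noise $\Lambda^{-\delta}\dot W$,
where $X=(\Lambda^{1/2}y,\partial_ty)$ and $C$ is locally $\theta$-H\"older. They prove weak
uniqueness when $\rho>0$ and $\beta+\delta<\frac12\min\{\alpha,1-\alpha\}$, and pathwise
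uniqueness under further conditions which include $\theta>2/3$. Thus $\beta<1/4$, with $d=1$ for
waves and $d\le3$ for beams. In their notation, \eqref{concrete} is the case
\[
\beta=\tfrac12,\qquad C(x,v)=\big(1-m(|x|^2)\big)x,
\]
in which the drift has the same order as the elastic operator. Our theorem does not contain theirs,
since they allow a general $C$ and rougher data and noise.

For $G=0$ and Lipschitz $m$, problem \eqref{concrete} without damping is locally well-posed in
$D(\Lambda^{3/4})\times D(\Lambda^{1/4})$ \cite{AP}. For H\"older $m$, existence is known for
analytic data \cite{AS} and for data in suitable Gevrey classes \cite{Hi}. Ghisi and Gobbino
\cite[Theorem 3.1]{GG1} showed that beyond these classes a solution may lose infinitely many
derivatives at once. The mechanism is the resonance found by Colombini, De Giorgi and Spagnolo
\cite{CDS}. Sufficiently strong damping suppresses it \cite{GG3}, and particular rough but
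non-resonant speeds are constructed in \cite[Section 7]{GG4}. Uniqueness for non-Lipschitz $m$ is
studied in \cite{GG2}.

Two stochastic results are close to ours. Bernardi and Lanconelli \cite{BL} make a linear weakly
hyperbolic equation well-posed in $C^\infty$ by a multiplicative noise. Chen and Hao \cite{CH}
prove strong well-posedness of finite-dimensional kinetic equations with forces that are
$1/2$-H\"older in the position. We know of no earlier result in which an additive noise restores
well-posedness for a quasilinear hyperbolic equation.

\subsection{Main novelties and improvements}
We use no smoothing property of an Ornstein--Uhlenbeck semigroup. Indeed, the noise need not act
on the unstable modes at all. It reaches them through the scalar process $q=|\Lambda^{1/2}y|^2$,
whose derivative is a non-degenerate It\^o process. This modulates the frequencies of $m(q(t))$ at
random and detunes all resonances simultaneously.

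The central estimate is Theorem \ref{thm:osc}. For merely continuous bounded $g$ and $A$, with $A$
bounded away from zero, it shows that
\[
\int_0^t\exp\Big(i\omega\int_0^rA(q)\Big)\,g(q(r))\,dr
\quad\text{has size at most }\ \omega^{-1/2}\log^2\omega .
\]
The proof takes $q$ as the time variable and $1/\dot q$ as the space variable. The Kolmogorov
equation then has an explicit solution in spite of its rough coefficients, and Plancherel's theorem
estimates it. The amplification exponent drops from $\lambda^{1-\theta}$ to about
$\lambda^{1/2-\theta}$.

Non-existence for all data requires a second idea. Since the speed is adapted to the noise, it
might conceivably steer the solution away from every unstable direction. We exclude this by the
transience of five-dimensional Brownian motion.

Several tools are borrowed. Energies with mollified coefficients come from \cite{CDS}. The
combination of oscillatory integrals with Young integration follows Catellier and Gubinelli
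\cite{CG}. Proposition \ref{prop:avg} is a one-dimensional variant, with random diffusion
coefficient, of the averaging estimate of \cite{CH}. Lemma \ref{lem:trace} is an elementary
relative of the sum rules of \cite{DK,BD}.

\subsection{Organization of the paper}
Section \ref{sec:not} fixes the notation and Section \ref{sec:abs} the abstract setting. Section
\ref{sec:kol} derives two averaging estimates from two Kolmogorov equations. Well-posedness is
proved in Section \ref{sec:wp} and non-existence in Section \ref{sec:sharp}. Appendix \ref{app}
contains the deterministic counterexample.

\section{Notation}\label{sec:not}

We write $a\lesssim b$ if $a\le Cb$, where the dependence of $C$ is specified in each statement.
The H\"older seminorm is $[f]_{C^\theta}$, and $\|f\|_{C^\theta}=\|f\|_\infty+[f]_{C^\theta}$.

A continuous function $\Phi:[0,\tau]\to\mathbb C$ is extended to $\R$ by the constants $\Phi(0)$
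and $\Phi(\tau)$. For $h>0$ we use the seminorm
\[
[\Phi]_h=\Big(\frac1h\int_\R|\Phi(t+h)-\Phi(t)|^2dt\Big)^{1/2}.
\]
It satisfies $[\Phi(a\,\cdot)]_h=[\Phi]_{ah}$. A unit step has seminorm one, so Minkowski's
inequality gives
\begin{equation}\label{semi}
\begin{gathered}
{}[\Phi]_h\le\|\dot\Phi\|_{L^1},\qquad [\Phi]_h\le h^{1/2}\|\dot\Phi\|_{L^2},\\
{}[\Phi]_h\le2h^{-1/2}\|\Phi\|_{L^2(0,\tau)}+|\Phi(0)|+|\Phi(\tau)|.
\end{gathered}
\end{equation}
If $\Phi$ is a square integrable martingale stopped at a bounded time $\tau$, then
$\E[\Phi]_h^2=\E|\Phi(\tau)-\Phi(0)|^2$.

The $\gamma$-variation seminorm is denoted by $\|\cdot\|_{\gamma\text{-var}}$. For
$\gamma\in(1,2)$ and $C^1$ functions $w,\Phi$, Young's inequality \cite{Yo} states that
\begin{equation}\label{young}
\Big\|\int_0^\cdot w\,d\Phi\Big\|_{\gamma\text{-var}}
\le C_\gamma\big(|w(0)|+\|w\|_{\gamma\text{-var}}\big)\|\Phi\|_{\gamma\text{-var}}.
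\end{equation}

\begin{lemma}\label{lem:var}
Let $\tau\le K$, $\gamma\in(1,2)$ and $\eta=\frac1\gamma-\frac12$. Then
$\|\Phi\|_{\gamma\text{\rm-var}}\le C_K\sum_{j\ge0}2^{j\eta}[\Phi]_{2^{-j}}$.
\end{lemma}

\begin{proof}
For $u\in[0,1]$ let $\mathcal D_j$ be the family of intervals of the grid $u+2^{-j}\mathbb Z$, and
let $\Phi_J$ be the increment of $\Phi$ on $J$. Up to endpoints, a subinterval of $[0,K]$ is a
disjoint union of at most $K$ intervals of $\mathcal D_0$ and at most two of each $\mathcal D_j$,
$j\ge1$. Only $O(2^j)$ intervals of $\mathcal D_j$ meet $[0,K]$. By the inequalities of Minkowski
and H\"older,
\[
\|\Phi\|_{\gamma\text{-var}}\lesssim\sum_j\Big(\sum_{J\in\mathcal D_j}|\Phi_J|^\gamma\Big)^{1/\gamma}
\lesssim\sum_j2^{j\eta}\Big(\sum_{J\in\mathcal D_j}|\Phi_J|^2\Big)^{1/2}.
\]
Now average in $u$, using $\int_0^1\sum_{J\in\mathcal D_j}|\Phi_J|^2du=[\Phi]_{2^{-j}}^2$.
\end{proof}

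\section{Abstract reformulation of the equation}\label{sec:abs}

\begin{enumerate}[start=0,label=(H\arabic*)]
\item\label{H0} $U$ is a real separable Hilbert space with norm $|\cdot|$, and $W$ is a
$U$-cylindrical Wiener process on a filtered probability space satisfying the usual conditions.
\item\label{H1} $\Lambda$ is self-adjoint and $\Lambda e_k=\lambda_k^2e_k$ for an orthonormal basis
$(e_k)_{k\ge1}$, with $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Moreover $\rho\ge0$ and
$\alpha\in[0,1]$.
\item\label{H2} $m:[0,\infty)\to(0,\infty)$ is locally $\theta$-H\"older continuous, with
$\theta\in(\frac12,1)$.
\item\label{H3} $G\in\mathcal L(U)$ has rank at least two and $\|G\|_3<\infty$, where
\[
\|G\|_s^2=\sum_k\lambda_k^{2s}g_k^2,\qquad g_k=|G^*e_k|.
\]
\end{enumerate}

Put $L=\Lambda^{1/2}$ and $D=\rho\Lambda^\alpha$, and let $P_n$ be the orthogonal projection onto
the span of $e_1,\dots,e_n$. For $X=(x,v)=(Ly,\partial_ty)$, equation \eqref{concrete} becomes
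\begin{equation}\label{eq}
dx=Lv\,dt,\qquad dv=\big(-m(q)Lx-Dv\big)dt+G\,dW,\qquad q=|x|^2 .
\end{equation}
We write $X_k=(\scal x{e_k},\scal v{e_k})\in\R^2$, and we let $H_s$ be the Hilbert space with norm
$\|X\|_s^2=\sum_k\lambda_k^{2s}|X_k|^2$. Initial data are deterministic.

\begin{defn}
Let $s\ge0$. An $H_s$-solution is a pair $(X,\tau)$ such that $\tau$ is a finite stopping time,
$X(\cdot\wedge\tau)$ is adapted and continuous in $H_s$, and \eqref{eq} holds on $[0,\tau]$ when
tested against each $e_k$.
\end{defn}

The next definition isolates what we use about $q$.

\begin{defn}\label{def:adm}
Let $K\ge1$. An adapted real process $q$, defined up to a stopping time $\tau$, is $K$-admissible
if
\[
dq=p\,dt,\qquad dp=b\,dt+dM,\qquad d\langle M\rangle=\nu\,dt,
\]
where $M$ is a continuous martingale, $\nu$ is absolutely continuous, and on $[0,\tau]$
\begin{gather}
|b|\le K,\qquad |\dot\nu|\le K,\qquad K^{-1}\le\nu\le K,\label{adm1}\\
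|p|\le K,\qquad\tau\le K.\label{adm2}
\end{gather}
\end{defn}

No Markov property is assumed, and $q(0),p(0)$ may be random. For $\kappa>0$, apply It\^o's
formula to $f(p)$ with $f''(p)=(1+p^2/\kappa^2)^{-1}$ and $f'(0)=0$. Since $|f'|\le\pi\kappa/2$,
\begin{equation}\label{occ}
\E\int_0^\tau\frac{dt}{1+p^2/\kappa^2}\le C_K\,\kappa .
\end{equation}

Solutions are localized by means of
\[
\cN(X)=\|X\|_3+|G^*Lx|^{-1},\qquad \tau_R(X)=R\wedge\inf\{t:\cN(X(t))\ge R\}.
\]
The operator $G^*L$ extends to a bounded operator on $U$. Hence $\cN$ is Lipschitz on
$\{\cN\le R\}\subset H_3$.

\begin{lemma}\label{lem:adm}
Let $(X,\tau)$ be an $H_3$-solution with $\tau\le R$ and $\cN(X)\le R$ on $[0,\tau]$. Then $q$
takes values in $I_R=[0,\lambda_1^{-6}R^2]$ and is $K$-admissible, with $K$ depending only on
$R,\rho,\lambda_1,\|G\|_3$ and $\sup_{I_R}m$.
\end{lemma}

\begin{proof}
Applying It\^o's formula to each mode and summing, we obtain
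\begin{gather*}
p=2\scal{Lx}v,\qquad b=2|Lv|^2-2m(q)|Lx|^2-2\scal{Lx}{Dv},\\
dM=\scal\sigma{dW},\qquad\sigma=2G^*Lx,\qquad\dot\sigma=2G^*L^2v,\qquad\nu=|\sigma|^2 .
\end{gather*}
The quantities $p,b,\sigma,\dot\sigma$ are bounded, and $|\sigma|\ge2/R$.
\end{proof}

\section{The Kolmogorov equations}\label{sec:kol}

\subsection{The kinetic equation}
The first estimate will give uniqueness.

\begin{prop}\label{prop:avg}
Let $q$ be $K$-admissible and $\theta\in(\frac12,1)$. For every $f\in C_b^\infty(\R)$,
\[
\E\sup_{t\le\tau}\Big|\int_0^tf'(q)\,dr\Big|\le C_{K,\theta}\|f\|_{C^\theta}.
\]
\end{prop}

\begin{proof}
Take a Littlewood--Paley decomposition $f'=\sum_Nf_N$, $N=1,2,4,\dots$. Then
$\|f_N\|_\infty\lesssim N^{1-\theta}\|f\|_{C^\theta}$, and for $N\ge2$ the spectrum of $f_N$ lies
in $\{N/2\le|\xi|\le2N\}$. The series converges uniformly because $f$ is smooth. It suffices to
bound the contribution of each $N\ge2$ by $CN^{-1/2}\|f_N\|_\infty$.

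For $\xi\ne0$ put
\[
\mu(\xi,p,\nu)=\int_0^\infty e^{itp\xi-\nu\xi^2t^3/6}dt
=\frac1{|\xi|}\int_0^\infty e^{itp\,{\rm sgn}\,\xi}\,e^{-\nu t^3/(6|\xi|)}dt .
\]
The first expression gives
\[
ip\xi\mu+\tfrac\nu2\partial_p^2\mu=-1,\qquad \mu(N\xi,p,\nu)=N^{-2/3}\mu(\xi,N^{1/3}p,\nu).
\]
By one integration by parts in the second expression, every derivative of $\mu$ is
$O((1+|p|)^{-1})$ for $\frac14\le|\xi|\le4$ and $K^{-1}\le\nu\le K$. After a smooth cutoff to this
range of $\xi$, the corresponding convolution kernels obey the same bound in $L^1$. Therefore
$u=\mu(-i\partial_q,p,\nu)f_N$ solves $p\partial_qu+\frac\nu2\partial_p^2u=-f_N$, and
\[
|u|+|\partial_\nu u|\lesssim N^{-2/3}\|f_N\|_\infty,\qquad
|\partial_pu|\lesssim\frac{N^{-1/3}}{1+N^{1/3}|p|}\|f_N\|_\infty .
\]
By It\^o's formula,
\[
\int_0^tf_N(q)\,dr=-u(q,p,\nu)\Big|_0^t+\int_0^t\dot\nu\,\partial_\nu u\,dr
+\int_0^t\partial_pu\,(b\,dr+dM).
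\]
By \eqref{occ} with $\kappa=N^{-1/3}$, we have
$\E\int_0^\tau|\partial_pu|^2dr\lesssim N^{-1}\|f_N\|_\infty^2$. The inequalities of
Cauchy--Schwarz and Doob conclude the proof.
\end{proof}

\subsection{The equation with position as time}
The second estimate will give the a priori bounds. In this subsection $A:\R\to[K^{-1},K]$ and
$g:\R\to\mathbb C$ are continuous, $|g|\le1$, and
\[
\phi(t)=\int_0^tA(q(r))\,dr .
\]

\begin{thm}\label{thm:osc}
Let $q$ be $K$-admissible, $\omega\ge4$ and $l\in\{0,1\}$. Then
\[
\sup_{h>0}\ \E\Big[\int_0^\cdot e^{i\omega\phi}g(q)\,p^l\,dr\Big]_h\le C_K\,\omega^{-1/2}\log^2\omega .
\]
\end{thm}

We first treat the times at which $p$ is of order one.

\begin{lemma}\label{lem:unit}
Let $q$ be as in Definition \ref{def:adm}, with $\tau$ bounded but without \eqref{adm2}. Let $\psi$
be smooth and supported in $[\frac12,2]$, and put
\[
\Phi(t)=\int_0^te^{i\omega\phi}g(q)\psi(p)\,dr,\qquad
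\cT=\E\int_0^\tau\mathbf 1_{[1/4,4]}(p)\,dt .
\]
For $\omega\ge4$ and $h>0$ we have $\E[\Phi]_h\le C_{K,\psi}(1+\cT)(\omega^{-1}\log\omega)^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: change of variables.} For $p>0$ set $\varpi=1/p$ and $\varsigma=\nu/(2p^5)$. When
$p\in[\frac14,4]$, the value $\varsigma$ lies in a compact interval $\Sigma\subset(0,\infty)$
depending only on $K$. For a function $F(q,\varpi,\varsigma)$ of class $C^1$ in $q$ and smooth in
the other variables, put
\[
|F|_*=\sum_{n\le1,\ j\le2}|\partial_\varpi^n\partial_\varsigma^jF| .
\]
If $\chi$ is smooth and supported in $[\frac14,4]$, It\^o's formula gives
\begin{equation}\label{ito}
\begin{gathered}
d\Big(\frac{\chi(p)}pF(q,\varpi,\varsigma)\Big)
=\chi(p)\big(\partial_qF+\varsigma\,\partial_\varpi^2F\big)dt+R_1\,dt+R_2\,dM,\\
|R_1|+|R_2|\le C_{K,\chi}\,\mathbf 1_{{\rm supp}\,\chi}(p)\,|F|_* .
\end{gathered}
\end{equation}
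Indeed, $\partial_qF$ appears with coefficient $\frac\chi p\,p$, and $\partial_\varpi^2F$ with
coefficient $\frac\chi p\,\frac\nu2\,p^{-4}$. Every other term contains no derivative in $q$ and
at most one in $\varpi$, and has a bounded coefficient by \eqref{adm1}.

\emph{Step 2: an explicit solution.} For $r\ge q$ let $S(q,r)=\int_q^rA$ and
$V(q,r)=\int_q^rS(r',r)^2dr'$. These are comparable to $r-q$ and $(r-q)^3$, respectively. Define
\[
F(q,\varpi,\varsigma)=\int_q^\infty
\exp\Big(i\omega\varpi S(q,r)-\varsigma\omega^2V(q,r)-\frac{r-q}h\Big)g(r)\,dr .
\]
Since $\partial_qS=-A(q)$ and $\partial_qV=-S^2$, we have
\begin{equation}\label{kolm}
\partial_qF+\varsigma\,\partial_\varpi^2F+i\omega\varpi A(q)F=-g+h^{-1}F .
\end{equation}
For $n\le1$, $j\le3$ and $\varsigma\in\Sigma$, the integrand of
$\partial_\varpi^n\partial_\varsigma^jF$ is bounded in modulus by $Ck_n(r-q)$, where
$k_n(z)=(\omega z)^ne^{-c\omega^2z^3-z/h}$. In particular
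\begin{equation}\label{ptw}
|F|\lesssim\min\{h,\omega^{-2/3}\},\qquad|F|_*\lesssim\omega^{-1/3}.
\end{equation}
After the bi-Lipschitz substitution $r\mapsto S(q,r)$, each of these derivatives is a Fourier
transform evaluated at $\omega\varpi$. Plancherel's theorem yields
\[
\int_\R|\partial_\varpi^n\partial_\varsigma^jF|^2d\varpi\lesssim\frac1\omega\int_0^\infty k_n^2\,dz .
\]
Here $\int k_0^2\lesssim\min\{h,1\}$ and $\int k_1^2\lesssim1$. By the Sobolev embedding on
$\Sigma$, the continuous function
$\cH(q,\varpi)=\sup_{\varsigma\in\Sigma}(|F|_*^2+h^{-1}|F|^2)$ therefore satisfies
\begin{equation}\label{Hb}
0\le\cH\lesssim1,\qquad\sup_q\int_\R\cH(q,\varpi)\,d\varpi\lesssim\omega^{-1}.
\end{equation}

\emph{Step 3: a Krylov estimate.} We claim that \eqref{Hb} implies
\begin{equation}\label{kry}
\mathcal K:=\E\int_0^\tau\cH(q,1/p)\,\mathbf 1_{[1/2,2]}(p)\,dt\lesssim(1+\cT)\,\omega^{-1}\log\omega .
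\end{equation}
Mollification preserves \eqref{Hb}, so we may assume $\cH\in C_b^\infty(\R^2)$. Let
\[
\widetilde F(q,\varpi,\varsigma)=\int_0^\infty e^{-z}
\big(e^{z\varsigma\partial_\varpi^2}\cH(q+z,\cdot)\big)(\varpi)\,dz .
\]
Then $\partial_q\widetilde F+\varsigma\partial_\varpi^2\widetilde F=\widetilde F-\cH$. The kernel
of $\partial_\varpi^n\partial_\varsigma^je^{z\varsigma\partial_\varpi^2}$ is $O(z^{-n/2})$ in $L^1$
and $O(z^{-(n+1)/2})$ in $L^\infty$. Hence
\[
|\widetilde F|_*\lesssim\int_0^\infty e^{-z}(1+z^{-1/2})\min\{1,\omega^{-1}z^{-1/2}\}\,dz
\lesssim\omega^{-1}\log\omega .
\]
Apply \eqref{ito} to $\widetilde F$, with $\chi\ge0$ equal to one on $[\frac12,2]$. Taking
expectations gives \eqref{kry}.

\emph{Step 4: conclusion.} Let $Y=e^{i\omega\phi}p^{-1}\psi(p)F(q,\varpi,\varsigma)$. By
\eqref{ito} and \eqref{kolm},
\[
\Phi(t)=Y(0)-Y(t)+\frac1h\int_0^te^{i\omega\phi}\psi(p)F\,dr
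+\int_0^te^{i\omega\phi}R_1\,dr+\int_0^te^{i\omega\phi}R_2\,dM .
\]
We estimate $\E[\,\cdot\,]_h$ term by term, using \eqref{semi}. The third inequality there and
\eqref{ptw} give $C(\mathcal K^{1/2}+\omega^{-2/3})$ for $Y$. The second gives $C\mathcal K^{1/2}$
for the term containing $1/h$. The first, with Cauchy--Schwarz, gives $C(\cT\mathcal K)^{1/2}$ for
the term containing $R_1$. The martingale contributes $C\mathcal K^{1/2}$. The lemma follows from
\eqref{kry}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Choose a smooth $\psi_0\ge0$ supported in $[\frac12,2]$ with
$\sum_{\kappa\in2^{\mathbb Z}}\psi_0(p/\kappa)=1$ for $p>0$, and let $\psi(p)=p^l\psi_0(p)$. On
$[-K,K]$, the function $p^l$ is the sum of the $O(\log\omega)$ terms
$(\pm\kappa)^l\psi(\pm p/\kappa)$, with $\kappa$ dyadic in $[2\omega^{-1/2},2K]$, and of a bounded
remainder supported in $\{|p|\le4\omega^{-1/2}\}$. By \eqref{semi} and \eqref{occ}, the remainder
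contributes $O(\omega^{-1/2})$.

For the term with scale $\kappa$ and sign $\pm$, set
\[
\tilde q(t)=\pm\kappa^{-3}q(\kappa^2t),\qquad\tilde p(t)=\pm\kappa^{-1}p(\kappa^2t),\qquad
\tilde\nu(t)=\nu(\kappa^2t).
\]
This multiplies $b$ by $\pm\kappa$ and $\dot\nu$ by $\kappa^2$, so \eqref{adm1} persists with a
constant depending only on $K$. The functions $A$ and $g$ become $A(\pm\kappa^3\cdot)$ and
$g(\pm\kappa^3\cdot)$, which have the same bounds. The frequency becomes $\omega\kappa^2\ge4$, and
$\cT\lesssim\kappa^{-1}$ by \eqref{occ}. By Lemma \ref{lem:unit}, with $h/\kappa^2$ in place of
$h$, the term contributes at most
\[
C\kappa^2(1+\kappa^{-1})(\omega\kappa^2)^{-1/2}(\log\omega)^{1/2}
\lesssim\omega^{-1/2}(\log\omega)^{1/2}.
\]
Summing over $\kappa$ and the signs proves the theorem.
\end{proof}

\section{Existence and uniqueness}\label{sec:wp}

\subsection{Estimates for a single mode}
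In this subsection $q$ is $K$-admissible, $\theta\in(\frac12,1)$, and $m:\R\to[K^{-1},K]$ satisfies
$[m]_{C^\theta}\le K$. Constants depend only on $K$ and $\theta$ unless otherwise indicated. We
study the equation for $Z=(x,v)\in\R^2$
\begin{equation}\label{mode}
dx=\lambda v\,dt,\qquad dv=(-\lambda c\,x-\dd v)\,dt+d\beta,\qquad c=m(q).
\end{equation}
Here $\lambda>0$, $\dd\ge0$, $Z(0)$ is deterministic, and $\beta$ is a Brownian motion of the given
filtration with variance $g^2t$, $g\ge0$. No independence between $\beta$ and $q$ is assumed. Let
$\Psi(t,r)$ be the propagator of the homogeneous equation, in which $\beta=0$.

\begin{lemma}\label{lem:adiab}
Let $\lambda\ge2$ and $\eta=\frac13(\theta-\frac12)$. There are a smooth function
$a:\R\to[K^{-1/2},K^{1/2}]$ and an adapted $C^1$ process $B$ of symmetric matrices with the
following properties. The quantity $\scal{BZ}Z$ is constant along homogeneous solutions with
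$\dd=0$. The matrix $B-{\rm diag}(a(q),a(q)^{-1})$ vanishes at time $0$, and for every $\kappa>0$
\[
\PP\Big(\sup_{t\le\tau}\big\|B-{\rm diag}\big(a(q),a(q)^{-1}\big)\big\|\ge\kappa\Big)
\le C_\kappa\lambda^{-\eta}.
\]
\end{lemma}

\begin{proof}
Let $a^2$ be a mollification of $m$ at scale $1/\lambda$, so that
$|m-a^2|\lesssim\lambda^{-\theta}$ and $|a'|\lesssim\lambda^{1-\theta}$. For a homogeneous solution
with $\dd=0$, put $z=a(q)^{1/2}x+ia(q)^{-1/2}v$. A direct computation gives
\[
\dot z=-i\lambda A(q)z+\big(f_0(q)+f_1(q)p\big)\bar z,
\]
where
\[
A=\frac{a^2+m}{2a},\qquad f_0=-i\lambda\frac{m-a^2}{2a},\qquad f_1=\frac{a'}{2a}.
\]
Thus $|f_0|+|f_1|\lesssim\lambda^{1-\theta}$, and $A$ is bounded above and away from zero. With
$\phi=\int_0^\cdot A(q)\,dr$, the function $w=e^{i\lambda\phi}z$ solves
\[
dw=\bar w\,d\Phi,\qquad\Phi(t)=\int_0^te^{2i\lambda\phi}\big(f_0(q)+f_1(q)p\big)dr .
\]
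Theorem \ref{thm:osc} gives $\E[\Phi]_h\lesssim\lambda^{1/2-\theta}\log^2\lambda$, which we use for
$h\ge1/\lambda$. For $h<1/\lambda$ we use $[\Phi]_h\lesssim\lambda^{1-\theta}h^{1/2}$, from
\eqref{semi}. With $\frac1\gamma=\frac12+\eta$, Lemma \ref{lem:var} yields
\begin{equation}\label{smallvar}
\E\|\Phi\|_{\gamma\text{-var}}\lesssim\lambda^{\eta+1/2-\theta}\log^2\lambda\lesssim\lambda^{-\eta}.
\end{equation}

Define $B$ by requiring $\scal{B(t)Z(t)}{Z(t)}=|w(0)|^2$ for all such solutions. Note that
$|w(t)|^2=a(q)x^2+a(q)^{-1}v^2$. If $\|\Phi\|_{\gamma\text{-var}}$ is below a small constant, then
\eqref{young} gives $\sup_t|w(t)-w(0)|\lesssim\|\Phi\|_{\gamma\text{-var}}|w(0)|$. In that case the
two quadratic forms differ by $O(\|\Phi\|_{\gamma\text{-var}})$. The claim follows from
\eqref{smallvar} and Markov's inequality.
\end{proof}

\begin{prop}\label{prop:mode}
Uniformly in $\lambda>0$ and $\dd\ge0$,
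\[
\E\sup_{r\le t\le\tau}\|\Psi(t,r)\|^4\le C,\qquad
\E\sup_{t\le\tau}|Z(t)|^4\le C\big(|Z(0)|^2+g^2\big)^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a criterion.} Suppose we are given stopping times $0=t_0\le t_1\le\dots\le\tau$, with
$\nn=\#\{j\ge1:t_j<\tau\}$ finite, and adapted quadratic forms $Q_t$ with
$C_0^{-1}|Z|^2\le Q_t(Z)\le C_0|Z|^2$. Suppose that between consecutive $t_j$ the form $Q_t$ is
$C^1$ in $t$ and non-increasing along homogeneous solutions, and that $\E C_0^{8\nn}\le C_1$. We
claim that the proposition then holds with $C$ depending only on $C_0$, $C_1$ and the bound on
$\tau$.

Put $\widetilde Q_t=C_0^{-2j}Q_t$ on $[t_j,t_{j+1})$. The jumps of $\widetilde Q$ are non-positive,
so $\|\Psi(t,r)\|^2\le C_0^{2\nn+2}$, which gives the first bound. For the solution of
\eqref{mode}, It\^o's formula gives
\[
\widetilde Q_t(Z(t))\le C(|Z(0)|^2+g^2)+N(t),\qquad d\langle N\rangle\le Cg^2\,\widetilde Q_t(Z(t))\,dt,
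\]
with $N$ a local martingale. By localization and the inequalities of Burkholder--Davis--Gundy and
Young, $\E\sup_t\widetilde Q_t(Z(t))^4\lesssim(|Z(0)|^2+g^2)^4$. Since
$|Z|^2\le C_0^{2\nn+1}\widetilde Q_t(Z)$, Cauchy--Schwarz gives the second bound.

\emph{Step 2: overdamped modes and low modes.} If $\dd\ge\sqrt K\lambda$, put $r=\lambda/\dd$ and
$Q=(x+rv)^2+v^2/K$. Along homogeneous solutions,
\[
\dot Q=-2\lambda\Big(rc\,x^2+c\big(r^2+K^{-1}\big)xv+\frac{v^2}{Kr}\Big)\le0,
\]
because $c^2(r^2+K^{-1})^2\le4c^2/K^2\le4c/K$. If instead $\lambda$ is bounded by a constant
$\lambda_*$, take $Q_t=e^{-K\lambda_*t}|Z|^2$. In both cases Step 1 applies with $\nn=0$, and only
the bounds on $c$ and $\tau$ have been used.

\emph{Step 3: the other modes.} Let $\dd<\sqrt K\lambda$ and $\lambda>\lambda_*$, with
$\lambda_*\ge2$ to be chosen. Let $\kappa>0$ be small. Starting at time $t_j$, construct $B$ as in
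Lemma \ref{lem:adiab}. Let $t_{j+1}$ be the minimum of $\tau$ and the first later time at which
$\|B-{\rm diag}(a(q),a(q)^{-1})\|=\kappa$. On $[t_j,t_{j+1})$ put
\[
Q_t(Z)=\scal{B(t)Z}Z+\kappa\frac\dd\lambda xv .
\]
Along homogeneous solutions of the damped equation,
\[
\dot Q=-\dd\Big(\kappa c\,x^2+\big(2B_{12}+\kappa\tfrac\dd\lambda\big)xv+(2B_{22}-\kappa)v^2\Big).
\]
The middle coefficient is $O(\kappa)$, and $B_{22}\ge K^{-1/2}-\kappa$. So we can fix
$\kappa=\kappa(K)$ such that $\dot Q\le0$ and $Q$ is equivalent to $|Z|^2$ with a constant
$C_0(K)$.

Conditionally on $\{t_j<\tau\}$, the process $q(t_j+\cdot)$ is $K$-admissible for the shifted
filtration. Lemma \ref{lem:adiab} gives
$\PP(t_{j+1}<\tau)\le C_\kappa\lambda^{-\eta}\,\PP(t_j<\tau)$, and so
$\PP(\nn\ge j)\le(C_\kappa\lambda^{-\eta})^j$. Choose $\lambda_*$ with
$C_\kappa\lambda_*^{-\eta}C_0^8\le\frac12$. Then Step 1 applies with $C_1=2$.
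\end{proof}

\subsection{Stability}
From now on in this section we assume \ref{H0}--\ref{H3}. We treat solutions and their Galerkin
approximations together. Fix $R,K\ge1$ and a stopping time $\tau\le R$. For $i=1,2$, let
$(X^i,\tau)$ be an $H_3$-solution of \eqref{eq} with $(m,G)$ replaced by $(m_i,\Pi_iG)$, where
\begin{equation}\label{class}
\begin{gathered}
\Pi_i\in\{{\rm Id},P_1,P_2,\dots\},\qquad X^i=\Pi_iX^i,\qquad\cN(X^i)\le R\ \text{ on }[0,\tau],\\
K^{-1}\le m_i\le K\quad\text{and}\quad[m_i]_{C^\theta}\le K\quad\text{on }I_R .
\end{gathered}
\end{equation}
We may take $m_i$ constant on either side of $I_R$. Since $(\Pi_iG)^*Lx^i=G^*Lx^i$, Lemma
\ref{lem:adm} applies to $X^i$. Proposition \ref{prop:mode} then gives
\begin{equation}\label{modes}
\E\sup_{t\le\tau}|X^i_k(t)|^4\le C\big(|X^i_k(0)|^2+g_k^2\big)^2,\qquad k\ge1.
\end{equation}
Here and in the next proposition, constants depend only on $R,K,\theta,\rho,\lambda_1,\|G\|_3$.

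\begin{prop}\label{prop:stab}
For every $\eta>0$ there is $C_\eta$ such that
\[
\PP\Big(\sup_{t\le\tau}\|X^1-X^2\|_0>C_\eta\eps\Big)\le\eta
\]
whenever $\eps>\|X^1(0)-X^2(0)\|_0+\sup_{I_R}|m_1-m_2|+\|(\Pi_1-\Pi_2)G\|_0$.
\end{prop}

\begin{proof}
Write $\widehat X=(\hat x,\hat v)=X^1-X^2$. As $\widehat X$ is bounded, it suffices to consider
$\eps$ below a threshold depending on $\eta$. With $\sigma^i=2G^*Lx^i$, we may then assume
$|\sigma^1(0)-\sigma^2(0)|<1/R$. Let $\tau'$ be the minimum of $\tau$ and the first time at which
$|\sigma^1-\sigma^2|=1/R$. We work on $[0,\tau']$ and set
\[
J(t)=\int_0^t\big(m_1(q^1)-m_2(q^2)\big)dr .
\]

\emph{Step 1: $J$ is controlled by $\widehat X$.} For $u\in[0,1]$, the process
$q^{(u)}=uq^1+(1-u)q^2$ is admissible with a constant independent of $u$, because
$|u\sigma^1+(1-u)\sigma^2|\ge1/R$. Let $f$ be a mollification of $m_1$ with
$\|f-m_1\|_\infty\le\eps$, and put
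\[
\Gamma(t)=\int_0^1\!\int_0^tf'(q^{(u)})\,dr\,du,\qquad\Gamma^*=\sup_{t\le\tau'}|\Gamma(t)| .
\]
By Proposition \ref{prop:avg}, $\E\Gamma^*\le C$. Moreover
$J(t)=\int_0^t(q^1-q^2)\,d\Gamma+O(\eps)$. We have $|q^1(0)-q^2(0)|\lesssim\eps$ and
$|p^1-p^2|\lesssim\|\widehat X\|_0$. An integration by parts therefore gives
\begin{equation}\label{J}
|J(t)|\lesssim(1+\Gamma^*)\Big(\eps+\int_0^t\|\widehat X\|_0\,dr\Big).
\end{equation}

\emph{Step 2: $\widehat X$ is controlled by $J$.} Put $\tilde v=\hat v+JLx^2$, where $x^2,v^2$ are
the components of $X^2$. Then
\begin{align*}
d\hat x&=\big(L\tilde v-JL^2x^2\big)dt,\\
d\tilde v&=\big(-m_1(q^1)L\hat x-D\tilde v+J(DLx^2+L^2v^2)\big)dt+(\Pi_1-\Pi_2)G\,dW .
\end{align*}
The $k$-th mode of this system is \eqref{mode} with $c=m_1(q^1)$ and an additional force bounded
by $C|J|\lambda_k^3|X^2_k|$. Let $\Psi_k$ be its propagator. Let $Z$ solve the same system, with
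the same initial value and without the terms containing $J$. By Duhamel's formula,
\begin{equation}\label{XJ}
\|\widehat X(t)\|_0\le Z^*+C(1+\Theta)\sup_{r\le t}|J(r)|,
\end{equation}
where
\[
Z^*=\sup_{t\le\tau'}\|Z\|_0,\qquad
\Theta^2=\sum_k\lambda_k^6\,\sup_{r\le t\le\tau'}\|\Psi_k(t,r)\|^2\,\sup_{t\le\tau'}|X^2_k(t)|^2 .
\]
Proposition \ref{prop:mode}, \eqref{modes} and Cauchy--Schwarz give $\E(Z^*)^2\lesssim\eps^2$ and
$\E\Theta^2\lesssim1$.

\emph{Step 3: conclusion.} Let $\Xi=C(1+\Theta)(1+\Gamma^*)$. By \eqref{J}, \eqref{XJ} and
Gronwall's lemma,
\[
\sup_{t\le\tau'}\|\widehat X\|_0\le(Z^*+\Xi\eps)e^{R\Xi}.
\]
By Markov's inequality, this is at most $C_\eta\eps$ outside an event of probability $\eta$. If
$\eps$ is small, that bound forces $|\sigma^1-\sigma^2|<1/R$ on $[0,\tau']$, and hence
$\tau'=\tau$.
\end{proof}

The convergence can be upgraded to $H_3$. Indeed $\|P_n\widehat X\|_3\le\lambda_n^3\|\widehat X\|_0$,
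while \eqref{modes} gives
\begin{equation}\label{tail}
\E\sup_{t\le\tau}\|({\rm Id}-P_n)X^i\|_3^2\lesssim\sum_{k>n}\lambda_k^6\big(|X^i_k(0)|^2+g_k^2\big).
\end{equation}
So, as long as the initial data range over a compact subset of $H_3$,
\begin{equation}\label{conv}
\sup_{t\le\tau}\|X^1-X^2\|_3\to0\quad\text{in probability as }\eps\to0,
\end{equation}
uniformly over the class \eqref{class}.

\subsection{Strong well-posedness}

\begin{thm}\label{thm:main}
Assume \ref{H0}--\ref{H3}, and let $X_0=(x_0,v_0)\in H_3$ satisfy $G^*Lx_0\ne0$. There are a
stopping time $\zeta>0$ and a continuous $H_3$-valued process $X$ on $[0,\zeta)$ with $X(0)=X_0$,
both adapted to the augmented filtration of $W$, with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item For every stopping time $\tau<\zeta$, $(X,\tau)$ is an $H_3$-solution. On $\{\zeta<\infty\}$
we have $\sup_{t<\zeta}\|X(t)\|_3=\infty$ a.s. The times $\tau_R=\tau_R(X)$ satisfy $\tau_R<\zeta$
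and $\tau_R\uparrow\zeta$.
\item Every $H_3$-solution $(X',\tau')$ starting from $X_0$ satisfies $\tau'<\zeta$ and $X'=X$ on
$[0,\tau']$ a.s.
\item If $s\ge3$, $X_0\in H_s$ and $\|G\|_s<\infty$, then $X$ is continuous in $H_s$ on
$[0,\zeta)$, and
\[
\E\sup_{t\le\tau_R}\|X(t)\|_s^2\le C_R\big(\|X_0\|_s^2+\|G\|_s^2\big),
\]
with $C_R$ independent of $s$.
\item Let $X_0^n\to X_0$ in $H_3$, and let $(X^n,\zeta^n)$ be the corresponding solutions, which
are defined for large $n$. For all $R,\eps>0$,
\[
\PP\Big(\zeta^n>\tau_R,\ \sup_{t\le\tau_R}\|X^n-X\|_3\le\eps\Big)\to1 .
\]
\item If $\rho>0$, $\alpha\ge\frac12$ and $\inf m>0$, then $\zeta=\infty$ a.s.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: construction.} Choose smooth bounded positive functions $m_n$ converging locally
uniformly to $m$, with $\theta$-H\"older seminorms bounded on each compact set. Let $X^n$ solve
\eqref{eq} with data $(m_n,P_nG,P_nX_0)$. This is a finite-dimensional equation with locally
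Lipschitz coefficients of linear growth, so it has a global strong solution. After discarding
finitely many $n$, we have $\sup_n\cN(P_nX_0)<R_0$ for some integer $R_0$. Below, $R>R_0$ is an
integer and $\tau^n_R=\tau_R(X^n)$.

By \eqref{conv}, a diagonal argument and the Borel--Cantelli lemma, we can pass to a deterministic
subsequence such that, almost surely, for each $R$ and all large $n$,
\[
\sup\big\{\|X^n(t)-X^{n+1}(t)\|_3:\ t\le\tau^n_R\wedge\tau^{n+1}_R\big\}\le2^{-n}.
\]
Since $\cN$ is Lipschitz on $\{\cN\le R\}$, the resulting increments of $\cN$ sum to less than one
beyond some random index $n_R$. Induction on $|l-n|$ then shows that
\begin{equation}\label{times}
\tau^n_{R-1}<\tau^l_R\qquad\text{for all }n,l\ge n_R .
\end{equation}
Define the stopping time $\zeta=\sup_R\liminf_n\tau^n_R$. By \eqref{times}, for large $l$,
\[
\limsup_n\tau^n_R\le\tau^l_{R+1}<\tau^l_{R+2}\le\liminf_n\tau^n_{R+3}\le\zeta .
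\]
In particular $\zeta>0$. On compact subsets of $[0,\zeta)$, the sequence $X^n$ converges uniformly
in $H_3$ to a process $X$ with $\cN(X)$ bounded. We can pass to the limit in the equation for each
mode.

If $\zeta<R$, then $\cN(X^n(\tau^n_R))=R$ for large $n$, and these times stay in a compact subset
of $[0,\zeta)$. Hence
\begin{equation}\label{blow}
\sup_{t<\zeta}\cN(X(t))=\infty\quad\text{on }\{\zeta<\infty\}.
\end{equation}
It follows that $\tau_R<\zeta$ and $\tau_R\uparrow\zeta$.

\emph{Step 2: the noise does not degenerate.} Fix $n$. On the event that $\zeta<n$ and $\|X\|_3<n$
on $[0,\zeta)$, the function $G^*Lx$ is Lipschitz in time, so by \eqref{blow} it tends to zero at
$\zeta$. To finish (i), we show that this event is null.

Choose $f_1,f_2\in U$ with $Gf_1,Gf_2$ linearly independent, and let $Y_i=\scal{Lx}{Gf_i}$. Then
$\dot Y_i=\scal v{L^2Gf_i}$ and
\[
d\dot Y_i=-\scal{m(q)Lx+Dv}{L^2Gf_i}\,dt+\scal{G^*L^2Gf_i}{dW}.
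\]
The vectors $G^*L^2Gf_i$ are linearly independent, because $\scal{G^*L^2Gf}f=|LGf|^2$. Replace the
drift by zero after the time $\zeta\wedge\inf\{t:\|X\|_3\ge n\}$, so that it is bounded. By
Girsanov's theorem, the law of $Y$ on $[0,n]$ is equivalent to that of an affine function plus the
integral of a non-degenerate planar Brownian motion.

Such a curve a.s.\ avoids the origin at positive times. Indeed, suppose it has Lipschitz constant
at most $\ell$ and vanishes somewhere in $[\eps,n]$. Then it is within $\ell/N$ of the origin at
one of $O(N)$ grid points of $[\eps,n]$. Its marginal densities are bounded on $[\eps,n]$, so this
has probability $O(N\cdot N^{-2})$, which tends to zero.

\emph{Step 3: proof of} (ii)--(iv). Proposition \ref{prop:stab} with $\eps\downarrow0$ shows that
$X'=X$ up to $\tau'\wedge\tau_R\wedge\tau_R(X')$, and therefore up to $\tau'\wedge\tau_R$. Let
$R\to\infty$. Since $X'$ is bounded on $[0,\tau']$, (i) excludes $\zeta\le\tau'$. This is (ii).

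Multiplying the square root of \eqref{modes} by $\lambda_k^{2s}$ and summing, we get
\[
\E\sum_k\lambda_k^{2s}\sup_{t\le\tau_R}|X_k|^2\le C_R\big(\|X_0\|_s^2+\|G\|_s^2\big).
\]
This proves both assertions of (iii).

For (iv) we may assume $R>\cN(X_0)$. Apply \eqref{conv} on $[0,\tau_R\wedge\tau_{R+1}(X^n)]$. When
$X^n$ and $X$ are close on this interval, $\cN(X^n)<R+1$ there, and so
$\tau_R<\tau_{R+1}(X^n)<\zeta^n$.

\emph{Step 4: proof of} (v). Fix $T>0$. The energy $\mathcal E=|v|^2+\int_0^qm$ satisfies
\[
d\mathcal E=\big(\|G\|_0^2-2\scal{Dv}v\big)dt+2\scal v{G\,dW}.
\]
Hence $\sup_{t<\zeta\wedge T}\mathcal E$ and $\int_0^{\zeta\wedge T}\scal{Dv}v\,dt$ have finite
expectation. Since $\inf m>0$, so does $\sup_{t<\zeta\wedge T}q$.

Let $\alpha>\frac12$. Stop at $T\wedge\tau_R$, or earlier if $q$ reaches a level $n$. Then $c=m(q)$
has bounds independent of $R$. As $\rho\lambda_k^{2\alpha}/\lambda_k\to\infty$, Step 2 of the proof
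of Proposition \ref{prop:mode} covers all modes. So \eqref{modes} holds with a constant independent
of $R$. Letting $R\to\infty$ and then $n\to\infty$, we find that
$\sup_{t<\zeta\wedge T}\|X\|_3<\infty$ a.s. By (i), $\zeta>T$.

Let $\alpha=\frac12$. The identity
\[
d\big(\scal xv+\tfrac\rho2q\big)=\big(\scal{Lv}v-m(q)\scal{Lx}x\big)dt+\scal x{G\,dW}
\]
shows that $\int_0^{\zeta\wedge T}\scal{Lx}x\,dt$ also has finite expectation. Since
$|p|\le\scal{Lx}x+\scal{Lv}v$, the variation of $q$ on $[0,\zeta\wedge T)$ is finite. Stop at
$T\wedge\tau_R$, or earlier if this variation reaches $n$. Let $t_{j+1}$ be the first time after
$t_j$ at which $|c-c(t_j)|=\kappa$. The number of these times is bounded by a deterministic
constant independent of $R$. For a single mode, $Q=c(t_j)x^2+v^2+\kappa xv$ satisfies, along
homogeneous solutions,
\[
\dot Q=-\lambda\Big(\kappa c\,x^2+\big(\kappa\rho+2c-2c(t_j)\big)xv+(2\rho-\kappa)v^2\Big)\le0
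\]
on $[t_j,t_{j+1})$, provided that $\kappa$ is small. Step 1 of the proof of Proposition
\ref{prop:mode} gives \eqref{modes} independently of $R$, and we conclude as before.
\end{proof}

\begin{rmk}
The rank of $G$ was used only in Step 2. A single Brownian motion therefore already gives a unique
local strong solution, which lasts until $\|X\|_3$ blows up or $G^*Lx$ vanishes.
\end{rmk}

\section{Non-existence below the exponent \texorpdfstring{$1/2$}{1/2}}\label{sec:sharp}

Here we need the following spectral condition.
\begin{enumerate}[start=4,label=(H\arabic*)]
\item\label{H4} There is $\ell>0$ such that, for all large $j$, the operator $L$ has an eigenvalue
$\omega_j=\ell j+o(1)$ of multiplicity at least five.
\end{enumerate}
It holds with $\ell=5\pi$ for $\Lambda=-\Delta$ on $[0,1]^d$, $d\ge2$. Indeed,
\[
25(j^2+1)=(5j)^2+5^2=(4j-3)^2+(3j+4)^2=(4j+3)^2+(3j-4)^2,
\]
so the eigenvalue $\pi^2(25j^2+23+d)$ of $\Lambda$ has multiplicity at least six for large $j$.

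We use two classical facts about an entire function $f$ of exponential type.
\begin{itemize}
\item Suppose that the type is less than $\pi$, and that $f$ is bounded on a real sequence
$(z_j)_{j\in\mathbb Z}$ with $\sup_j|z_j-j|<\infty$ and $\inf_{i\ne j}|z_i-z_j|>0$. Then $f$ is
bounded on $\R$ (Duffin and Schaeffer \cite{DS}; see also \cite[Section 10.5]{Bo}).
\item If $f$ is bounded on $\R$, then $|f(i\eta)|\le e^{h\eta}\sup_\R|f|$ for $\eta>0$, where
$h=\limsup_{\eta\to\infty}\eta^{-1}\log|f(i\eta)|$ \cite[Theorem 6.2.4]{Bo}.
\end{itemize}

For a continuous function $c$, let $\Psi_\lambda(t)$ be the fundamental matrix of
$\dot x=\lambda v$, $\dot v=-\lambda cx$, with $\Psi_\lambda(0)={\rm Id}$. Its determinant is one.

\begin{lemma}\label{lem:trace}
Let $c:[0,T]\to[K^{-1},K]$ be continuous, with $\ell\sqrt K\,T<\pi$. Suppose that
$\|\Psi_{\omega_j}(T)\|=O(\omega_j^N)$ for some integer $N\ge1$, where $\omega_j=\ell j+o(1)$. Then
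$c\in W^{\gamma,2}(0,T)$ for every $\gamma\in(0,\frac12)$.
\end{lemma}

\begin{proof}
Let $F(\lambda)=x(T)$, where $\ddot x=-\lambda^2cx$, $x(0)=1$ and $\dot x(0)=0$. This is an entry
of $\Psi_\lambda(T)$. It is even and entire, and $|F(\lambda)|\le\cosh(|\lambda|\sqrt K\,T)$. Let
$P$ be its Taylor polynomial of degree $N-1$. The entire function $f=(F-P)/\lambda^N$ is bounded
at the points $\pm\omega_j$. By the first fact, applied to $f(\ell\,\cdot)$, it is bounded on
$\R$.

Now take $\lambda=i\eta$ with $\eta$ large, and put $a=\sqrt c$. Let $r$ solve
\[
\dot r=\eta(a^2-r^2),\qquad r(0)=a(0).
\]
Then $K^{-1/2}\le r\le K^{1/2}$. Since $\dot r=-\eta(r+a)(r-a)$ and $a$ is uniformly continuous,
$r\to a$ uniformly as $\eta\to\infty$. The function $\tilde x=\exp(\eta\int_0^\cdot r)$ solves the
same equation as $x$. The vectors $(x,\dot x/\eta)$ and $(\tilde x,\dot{\tilde x}/\eta)$ solve one
linear system with non-negative coefficients, and at time $1/\eta$ their components lie between
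two positive constants depending only on $K$. By comparison,
\[
\log F(i\eta)=\eta\int_0^Tr\,dt+O(1).
\]
Thus $\eta^{-1}\log|f(i\eta)|\to\int_0^Ta\,dt$, and the second fact yields
\[
\eta\int_0^T(r-a)\,dt\le N\log\eta+C .
\]
On the other hand,
\[
\frac{(r-a)^2}r=2(r-a)+\frac{\dot r}{\eta r}.
\]
Integrating, we get $\|r-a\|_{L^2}^2\lesssim\eta^{-1}\log\eta$. Also $|\dot r|\lesssim\eta|r-a|$.
With $h=1/\eta$, it follows that
\[
\|a(\cdot+h)-a\|_{L^2(0,T-h)}\le2\|r-a\|_{L^2}+h\|\dot r\|_{L^2}\lesssim\big(h\log(1/h)\big)^{1/2}.
\]
Hence $a$, and so $c=a^2$, has finite Slobodeckij seminorm of every order $\gamma<\frac12$.
\end{proof}

\begin{thm}\label{thm:sharp}
Assume \ref{H0}, \ref{H1} and \ref{H4}. Let $\rho=0$ and $G=\eps\Lambda^{-\delta}$, with $\eps>0$
and $\delta\ge0$. Let $m:[0,\infty)\to(0,\infty)$ be continuous. Suppose that, for some
$\gamma\in(0,\frac12)$, $m\notin W^{\gamma,2}(I)$ for every non-empty open interval
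$I\subset(0,\infty)$. Then every $H_{1/2}$-solution $(X,\tau)$ of \eqref{eq}, with any initial
datum, has $\tau=0$ a.s.

In particular this applies, for every $\theta\in(0,\frac12)$, to the $\theta$-H\"older function
\begin{equation}\label{weier}
m(q)=\sum_{n\ge0}2^{-n\theta}\big(2+\cos(2^nq)\big).
\end{equation}
\end{thm}

\begin{proof}
Suppose that $\PP(\tau>0)>0$. By reducing $\tau$, we may assume that $\|X\|_0\le K$ on $[0,\tau]$
and that $c(t)=m(q(t\wedge\tau))$ lies in $[K^{-1},K]$. Fix $T>0$ with $\ell\sqrt K\,T<\pi$ and
$\PP(\tau>T)>0$.

\emph{Step 1: the propagators are polynomially bounded.} Let $\lambda=\omega_j\ge1/T$,
$g=\eps\lambda^{-2\delta}$ and $\Psi=\Psi_\lambda$. Let $\mathbf X$ be the $2\times5$ matrix whose
columns are five modes $X_k$ with $\lambda_k=\lambda$. Let $\beta$ be the five-dimensional Brownian
motion formed by the corresponding coordinates of $W$. For a unit vector $u\in\R^2$, let $h_u(t)$
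be the second component of $\Psi(t)^{-\top}u$, and put
\[
N_u(t)=\mathbf X(0)^\top u+g\int_0^th_u\,d\beta\ \in\R^5 .
\]
By variation of constants, $N_u(t)=\mathbf X(t)^\top\Psi(t)^{-\top}u$ for $t\le\tau$.

The function $h(t)=h_u(t/\lambda)$ satisfies $|\ddot h|\le K|h|$ and $h(0)^2+\dot h(0)^2=1$. Since
$|h(0)|+|\dot h(0)|\lesssim\|h\|_{L^2(0,1)}+\|\ddot h\|_{L^2(0,1)}$, we obtain
\[
g^2\int_0^Th_u^2\,dt\ge\kappa:=c_K\,g^2/\lambda
\]
with a deterministic constant $c_K>0$. Thus $N_u$ is a time change of a Brownian motion in $\R^5$,
and its clock reaches $\kappa$ by time $T$. When the clock equals $\kappa$, the vector $N_u$ is
Gaussian with covariance $\kappa\,{\rm Id}$. From then on $|N_u|^{-3}$ is a supermartingale,
because $|\cdot|^{-3}$ is the Newtonian kernel of $\R^5$. Therefore
\begin{equation}\label{newton}
\E|N_u(T)|^{-3}\le C\kappa^{-3/2}.
\end{equation}

The singular values of $\Psi(T)^{-\top}$ are $S=\|\Psi(T)\|$ and $1/S$. Hence
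$|\Psi(T)^{-\top}u|\le2/S$ on an arc of the unit circle of length $S^{-2}$. On $\{\tau>T\}$ we have
$|N_u(T)|\le2K/S$ on that arc, and so $\int|N_u(T)|^{-3}du\ge S/(2K)^3$. Integrating \eqref{newton}
in $u$, we find
\[
\E\big[\|\Psi_{\omega_j}(T)\|\,\mathbf 1_{\{\tau>T\}}\big]\lesssim\omega_j^{3(1+4\delta)/2}.
\]
By Markov's inequality and the Borel--Cantelli lemma, the hypothesis of Lemma \ref{lem:trace} holds
a.s.\ on $\{\tau>T\}$. On this event, therefore, $m\circ q\in W^{\gamma,2}(0,T)$.

\emph{Step 2: $q$ is not constant.} If $\tau>T$ and $q$ is constant on $[0,T]$, then $X$ coincides
there with the solution $\bar X$ of the linear equation with the deterministic coefficient
$m(q(0))$. The modes of $\bar X$ are independent, and $\scal{\bar x(T)}{e_1}$ is a non-degenerate
Gaussian variable. Hence $\PP(|\bar x(T)|^2=q(0))=0$.

So, a.s.\ on $\{\tau>T\}$, the function $q$ is not constant on $[0,T]$. It is of class $C^1$,
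because $X$ is continuous in $H_{1/2}$. It is therefore a bi-Lipschitz map from some subinterval
onto an interval $I$. Step 1 gives $m\in W^{\gamma,2}(I)$, a contradiction.

\emph{Step 3: the example.} The Weierstrass function \eqref{weier} is positive and
$\theta$-H\"older continuous. For $0\ne\chi\in C_c^\infty(I)$ and $|\xi|\le1$,
\[
\widehat{\chi m}(2^n+\xi)=2^{-n\theta-1}\widehat\chi(\xi)+O(2^{-n}).
\]
Thus $\chi m\notin W^{\theta,2}(\R)$, and the hypothesis holds with $\gamma=\theta$.
\end{proof}

\appendix
\section{The equation without noise}\label{app}

The example of \cite{GG1} is a particular solution that loses regularity. For the comparison with
Theorem \ref{thm:main} we need to know that no regular solution exists. The following variant of
the constructions in \cite{CDS,GG1} provides this.

\begin{prop}\label{prop:det}
Assume \ref{H1}, and let $G=0$ and $\theta\in(0,1)$. Suppose that $\rho=0$ or $2\alpha<1-\theta$.
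There are a $\theta$-H\"older function $m$ with values in $[\frac12,\frac32]$ and a datum
$X_0=(e_1,v_0)\in\bigcap_sH_s$ such that \eqref{eq} has no solution in $C([0,T];H_1)$ for any
$T>0$.
\end{prop}

\begin{proof}
Fix $\theta'\in(\theta,1)$, with $2\alpha<1-\theta'$ if $\rho>0$. Start from $m_0=1$, $k_0=1$ and
$X_0^0=(e_1,e_1)$.

Suppose we have a smooth $m_n$ and a datum $X_0^n$ supported on the first $k_n$ modes. Let $X^n$ be
the corresponding smooth finite-dimensional solution on $[0,1]$, and let $q^n=|x^n|^2$ and
$p^n=\dot q^n$. The construction will keep $p^n(0)=2\lambda_1$. Let $T_n\in(0,1]$ be maximal with
$p^n\ge\lambda_1/2$ on $[0,T_n]$. Put $a=m_n(q^n)^{1/2}$ and $\phi=\int_0^\cdot a\,dr$. Choose a
smooth $\psi:\R\to\R$, affine near $\pm\infty$, with $\psi'>0$ and $\psi(q^n)=\phi$ on $[0,T_n]$.
For $k_{n+1}>k_n$, write $\lambda=\lambda_{k_{n+1}}$ and $\eps=\lambda^{-\theta'}$, and set
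\[
m_{n+1}=m_n-\eps\sin(2\lambda\psi),\qquad
X_0^{n+1}=X_0^n+\big(0,e^{-\sqrt{\lambda\eps}}e_{k_{n+1}}\big).
\]
We take $k_{n+1}$ so large that $\lambda\ge2^n$, that
$\|m_{n+1}-m_n\|_{C^\theta}\le2^{-n-2}\min\{1,\lambda_{k_n}^{-2}\}$, and that the statements made
below for large $\lambda$ hold. This is possible because all constants below depend only on $n$ and
on the objects of stage $n$. The limits $m$ and $X_0$ have the stated regularity, and
$\|m-m_{n+1}\|_\infty\le\lambda^{-2}$.

Let $X\in C([0,T];H_1)$ be a solution. By reducing $T\le1$, we may assume that $p\ge\lambda_1$.
Take any $n\ge\sup_t\|X\|_1$ and write $P=P_{k_n}$. The formulas in Lemma \ref{lem:adm} show that
$p\in C^1$ and $\dot p=O(1)$. The modes strictly between $k_n$ and $k_{n+1}$ vanish, so
\[
q=|Px|^2+O(\lambda^{-2}),\qquad p=2\scal{LPx}{Pv}+O(\lambda^{-1}).
\]
Therefore $PX$ solves the equation of $X^n$ with the additional force
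\[
\big(\eps\sin(2\lambda\psi(q))+O(\lambda^{-2})\big)LPx .
\]
Since $\psi'(q)p$ is bounded below, an integration by parts shows that the primitive of this force
is $O(\eps/\lambda)$. Gronwall's lemma gives $PX-X^n=O(\eps/\lambda)$ on $[0,T]$. For large
$\lambda$ it follows that $T\le T_n$ and
\[
m(q)=a^2-\eps\sin(2\lambda\phi)+O(\eps^2)\qquad\text{on }[0,T].
\]

Now let $(x,v)$ denote the mode $k_{n+1}$, and put $w=e^{i\lambda\phi}(a^{1/2}x+ia^{-1/2}v)$. With
$\varrho=1+\lambda\eps^2+\rho\lambda^{2\alpha}=o(\lambda\eps)$, we have
\[
\dot w=\frac{\lambda\eps}{4a}\Big(-\bar w+2i\sin(2\lambda\phi)w+e^{4i\lambda\phi}\bar w\Big)
+O(\varrho|w|).
\]
The oscillating terms are removed by the substitution
\[
\tilde w=w+\frac{i\eps}{4a^2}\Big(\cos(2\lambda\phi)w+\frac14e^{4i\lambda\phi}\bar w\Big),
\]
which gives
\[
\frac{d\tilde w}{dt}=-\frac{\lambda\eps}{4a}\overline{\tilde w}+O(\varrho|\tilde w|).
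\]
For large $\lambda$, the function $\Upsilon=-{\rm Re}(\tilde w^2)$ then satisfies
\[
\Upsilon(0)\ge\tfrac14e^{-2\sqrt{\lambda\eps}},\qquad
\dot\Upsilon\ge\tfrac14\lambda\eps|\tilde w|^2\ge\tfrac14\lambda\eps\,\Upsilon .
\]
Hence $|\tilde w(T)|^2\ge\frac14\exp(\lambda\eps T/4-2\sqrt{\lambda\eps})$, which tends to infinity
with $n$. But $|\tilde w(T)|$ is at most an absolute constant times $\|X(T)\|_0$, a contradiction.
\end{proof}

If $\theta>\frac12$, Theorem \ref{thm:main} applies to these same $m$ and $X_0$ with $G=\eps P_2$,
for any $\eps>0$. An arbitrarily weak random force on the first two modes thus turns a problem with
no solution into one with a unique local solution belonging to every $H_s$.

\end{document}
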